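\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\K{{\cal K}}
\def\e{\varepsilon}
\def\ddb{\partial\bar\partial}

\title{Transcendence of ALE metrics with $SU(m)$-holonomy on toric crepant resolutions.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Joyce conjectured that for $m\geq 3$ the Calabi metric is the only ALE metric with holonomy $SU(m)$ that can be written down explicitly. We consider the other toric crepant resolutions of $\C^m/G$ that contain a divisor $\C P^{m-1}$. For an open set of K\"ahler classes, and also for very general classes, we prove that the Ricci-flat metric is not algebraic in any local coordinates. For very general classes it cannot be expressed by quadratures in the standard complex or action-angle coordinates.
\end{abstract}

\sloppy

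\section[]{Introduction.}

Let $G\subset SU(m)$ be a nontrivial finite group acting freely on $\C^m\setminus\{0\}$, and let $X$ be a crepant resolution of $\C^m/G$. Each class $a$ in the K\"ahler cone $\K$ of $X$ contains a unique Ricci-flat asymptotically locally euclidean (ALE) K\"ahler metric $g_a$, and its holonomy is $SU(m)$ \cite[Theorems 3.3, 3.4]{Joyce}. For $m=2$ all these metrics are algebraic \cite{GH,Kron}. For $m\geq3$ just one is known in closed form: the Calabi metric \cite{Calabi} on the canonical bundle $X_0$ of $\C P^{m-1}$, which resolves $\C^m/\Z_m$.

Joyce \cite[\S3.1]{Joyce} predicted that for $m\geq 3$ the general ALE metric is transcendental and cannot be written with simple functions. He conjectured moreover that the Calabi metric is the only explicit one. Here we prove the prediction for all toric resolutions $X\neq X_0$ containing a divisor $\C P^{m-1}$. On an open set of their K\"ahler classes we also prove the conjecture itself, with ``explicit'' understood as ``algebraic''. We know of no earlier proof that any one of the metrics $g_a$ is transcendental.

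Explicit metrics do exist in neighbouring situations. Bazaikin and Malkovich \cite{BM} found a continuous family of algebraic metrics with holonomy $SU(4)$, extended to higher dimensions in \cite{Malk}. As they point out, these do not contradict the conjecture, being asymptotically conical but not ALE. Apostolov and Rollin \cite{AR} found algebraic Ricci-flat ALE metrics on weighted blow-ups of $\C^m/G$, but apart from $X_0$ these spaces are singular.

To state the results, call a metric {\it algebraic} if its coefficients are algebraic functions in some smooth local coordinate system. No compatibility with the complex structure or with the symmetries is required. A function of variables $x$ is {\it expressible by quadratures} if its germ at some point lies in a tower of fields of meromorphic germs
$$
\C(x)=F_0\subset F_1\subset\dots\subset F_l,\qquad F_{i+1}=F_i(h_i), \eqno{(*)}
$$
where $h_i$ is algebraic over $F_i$, or has all first derivatives in $F_i$, or is the exponential of an element of $F_i$. This includes all elementary functions and their iterated integrals. A property holds for a {\it very general} class if it holds outside a countable union of locally closed real analytic subsets of $\K$ of positive codimension.

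\vskip0.2cm

{\bf Theorem 1.} {\it Let $m\geq3$, let $G$ be abelian, and let $X\neq X_0$ be a projective toric crepant resolution of $\C^m/G$ containing a divisor $E\cong\C P^{m-1}$. Then:

1) for every class $a\in\K$ sufficiently close to the wall of $\K$ on which $E$ is contracted, the metric $g_a$ is not algebraic;

2) for a very general $a\in\K$ the metric $g_a$ is not algebraic, and its coefficients are not all expressible by quadratures, either in the coordinates $z,\bar z$ of $\C^m$ or in action-angle coordinates.}

\vskip0.2cm

The next theorem shows how often the hypothesis is met.

\vskip0.2cm

{\bf Theorem 2.} {\it The singularity $\C^m/G$ has a resolution to which Theorem 1 applies in each of the following cases:

1) $m\geq3$ and $G$ is the cyclic group $\frac1r(1,\dots,1,1-m)$, where $r=k(m-1)+1$ and $k\geq2$;

2) $m=3$ and $G\subset SU(3)$ is any nontrivial finite group acting freely on $\C^3\setminus\{0\}$, other than $\frac13(1,1,1)$ and $\frac17(1,2,4)$.}

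\vskip0.2cm

The conjecture is not settled in full. We do not treat resolutions without a divisor $\C P^{m-1}$, or non-abelian groups, and we do not exclude exceptional classes away from the wall.

When $E$ is small, $g_a$ is close to the Calabi metric near $E$. The first correction is a nonzero hypergeometric function, which is a polynomial only for $m=2$ (section two). We continue $g_a$ itself to complex values of the radial variable and find a branch with a logarithmic singularity (section three). This branch is incompatible with algebraicity, and the monodromy rules out quadratures (section four). Theorem 2 is proved in the last section.

Several tools are borrowed. The gluing is of the kind used in \cite{AP,BiqM}, and the continuation is a Cauchy--Kovalevskaya argument in a scale of spaces, as in \cite{Nishida}. Testing explicit solvability by the monodromy of a linearized equation goes back to Ziglin \cite{Ziglin} and Morales-Ruiz and Ramis \cite{MR}. The monodromy obstruction to quadratures is Khovanskii's \cite{Khov}.

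\section[]{Description of the metrics near a wall of the K\"ahler cone.}

We put $n=m-1$ and write $\omega=i\ddb\varphi$, $\Delta=g^{i\bar j}\partial_i\partial_{\bar j}$. The manifold $X$ is simply connected. Its fan subdivides the positive orthant, and the generators of its rays have coordinate sum $1$. Since $G$ acts freely, every ray other than the coordinate axes lies in the open orthant and gives a compact divisor. The cone $\K$ consists of the classes that are positive on all exceptional curves.

By uniqueness, $g_a$ is invariant under the torus $T^m$. On the open orbit its potential is a convex function of $x_i=\log|z_i|^2$ satisfying
$$
\det\left(\partial^2\varphi/\partial x_i\partial x_j\right)=e^{x_1+\dots+x_m}. \eqno{(1)}
$$
The action coordinates $p_i=\partial\varphi/\partial x_i$ range over the interior of a polyhedron whose facets move linearly with $a$. In action-angle coordinates the coefficients of $g_a$ are, up to constants, the entries of the Hessian of the Legendre transform $u(p)$ of $\varphi$ and of the inverse matrix \cite{Guill}.

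We use the following facts about weighted H\"older spaces, in which the lower index is the order of growth. They hold on crepant resolutions \cite{Joyce} and on their orbifold analogues with compact singular set \cite[Theorems 1.1, 1.2]{Faulk}. The map $\Delta:C^{k+2,\alpha}_{-1}\to C^{k,\alpha}_{-3}$ is an isomorphism. Every ALE K\"ahler form $\omega$ has a unique Ricci-flat correction $\omega+i\ddb v$ with $v\in C^\infty_{-1}$, and the corrected form is again ALE.

\vskip0.2cm

{\bf Lemma 1.} {\it The metric $g_a$ depends continuously on $a$ in the weighted norms. On the open orbit it is real analytic jointly in $a$ and the point. The same is true on the orbifolds just mentioned.}

\vskip0.2cm

{\bf Proof.} Represent the change of class by compactly supported invariant $(1,1)$-forms. The implicit function theorem gives solutions of the Monge--Amp\`ere equation that depend holomorphically on $a$ in a complex neighbourhood of a given class. The total potential then satisfies $\log\det(\varphi_{x_ix_j})-\sum x_i+\Delta_a\varphi=0$. This is an analytic elliptic equation in $(x,\mathrm{Re}\,a,\mathrm{Im}\,a)$, so its solutions are analytic \cite{Morrey}. $\Box$

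\vskip0.2cm

The rays $\nu_1,\dots,\nu_m$ adjacent to the ray $\nu_E$ of $E$ satisfy $\sum\nu_i=m\nu_E$. Removing $\nu_E$ gives a toric orbifold $Y$ with a single singular point $o$, of type $\C^m/\Z_m$. Adding a suitable positive multiple of $[E]$ to a class in $\K$ makes it vanish on the curves in $E$ and keeps it positive on the other exceptional curves. Hence the K\"ahler cone ${\cal W}$ of $Y$ is nonempty; this is the wall in Theorem 1. Since $X\neq X_0$, one of the $\nu_i$, say $\nu_1$, lies in the open orthant.

For $b\in{\cal W}$ let $g_b$ be the Ricci-flat ALE metric on $Y$. Near $o$ take the toric orbifold coordinates $\xi_1,\dots,\xi_m$, scaled by positive constants so that $g_b$ is standard at $o$. Then $\det(\ddb\varphi_b)=1$ and
$$
\varphi_b=t_1+\dots+t_m+H(t)+O(|t|^3),\qquad t_i=|\xi_i|^2,
$$
where $H$ is a quadratic form. By the equation, $H$ is harmonic as a function of $\xi$.

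\vskip0.2cm

{\bf Lemma 2.} {\it $H\neq0$.}

\vskip0.2cm

{\bf Proof.} Let $D$ be the compact divisor of $\nu_1$, so $D=\{\xi_1=0\}$ near $o$. Let $\ell\geq0$ be the moment map of the circle fixing $D$, with $\ell=\xi_1\partial_1\varphi_b$ near $o$. Put $Q=|\partial\ell|^2$ and $h=\ell-Q$. We prove a gradient estimate of Cheng--Yau type with a Hopf lemma along $D$.

The gradient of $\ell$ is the holomorphic field $\xi_1\partial_1$, of divergence $1$. Therefore $\Delta\ell=1$, $\Delta Q=|\ddb\ell|^2$ and $|\partial Q|^2\leq Q|\ddb\ell|^2$. On the connected open set $\{Q>0\}$ we obtain $\Delta h\leq1-|\partial\ell-\partial h|^2/Q$, and so
$$
{\cal L}h:=\Delta h-\frac2Q\,\mathrm{Re}\langle\partial\ell,\partial h\rangle\leq0 .
$$
Where $Q=0$ we have $h=\ell\geq0$. If $\nu_1=(c_1,\dots,c_m)$, then $0<c_i<1$, and $h=\sum c_i(1-c_i)|z_i|^2+O(1)$ tends to $+\infty$ at infinity. By the strong minimum principle, $h>0$ outside $D$.

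Near $D$ we have $Q=\ell+O(\ell^2)$. For a function $\beta(\ell)$ one has ${\cal L}\beta=Q\beta''-\beta'$. Thus ${\cal L}(\ell^2+C\ell^3)\geq0$ on $\{0<\ell\leq\ell_0\}$ if $C$ is large and $\ell_0$ is small. Comparison on the compact set $\{\ell\leq\ell_0\}$ gives $h\geq c\ell^2$ with $c>0$. Near $o$, however, $h=-t_1^2\,\partial^2H/\partial t_1^2+O(|t|^3)$. Hence $\partial^2H/\partial t_1^2<0$. $\Box$

\vskip0.2cm

We next recall the Calabi metric on $X_0$, in coordinates $\zeta\in\C^m/\Z_m$. Put $s=\log|\zeta|^2$ and $\theta_i=|\zeta_i|^2/|\zeta|^2$. Its potential $\varphi_0(s)=|\zeta|^2+O(|\zeta|^{2-2m})$ is determined by
$$
y=\varphi_0'(s),\qquad y^m=1+e^{ms},\qquad \Theta:=\frac{dy}{ds}=\frac{y^m-1}{y^n}.
$$
The zero section is $y=1$, and the action coordinates are $y\theta_i$. A circle-invariant function $v$ on $X_0$ is a function of $y\geq 1$ and a point of $\C P^n$. The potential $\varphi_0+v$ has the same volume form as $\varphi_0$ exactly when
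$$
\det\begin{pmatrix}(1+\Theta v_y/y)I+\ddb v/y&\sqrt{\Theta/y}\;\partial v_y\\ \sqrt{\Theta/y}\;\bar\partial v_y&1+(\Theta v_y)_y\end{pmatrix}=1. \eqno{(2)}
$$
Here $\partial,\bar\partial$ are taken on $\C P^n$, in a unitary frame of the form $i\ddb s$. The linearization of (2) is
$$
Lv=y^{-n}\left((y^m-1)v_y\right)_y+y^{-1}\Delta_{\C P^n}v=0 .
$$
The eigenvalues of $\Delta_{\C P^n}$ are $-k(k+n)$. Invariant eigenfunctions of level $k$ are polynomials of degree $k$ in $\theta$, and $H(\theta)$ has level $2$. So $\psi=f(y)H(\theta)$ satisfies $L\psi=0$ if
$$
\left((y^m-1)f'\right)'=2(m+1)\,y^{m-2}f. \eqno{(3)}
$$
This equation is Fuchsian, and hypergeometric in $y^m$. Its exponents are $(0,0)$ at each root of $y^m=1$, and its solutions grow like $y^2$ or $y^{-m-1}$ at infinity. Let $f$ be the solution holomorphic at $y=1$. If $f(1)>0$, then $f$ increases for $y>1$, so we can normalize it by $f=y^2+O(y^{2-m})$. Then $\psi$ is smooth on $X_0$, and it differs from $H(|\zeta_1|^2,\dots,|\zeta_m|^2)$ by $O(|\zeta|^{4-2m})$, with corresponding bounds on derivatives.

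\vskip0.2cm

{\bf Lemma 3.} {\it For $m\geq3$ the monodromy group of $(3)$ is Zariski dense in $SL(2,\C)$. Near some root $\beta$ of $y^m=1$, some branch of $f$ has the form $f_0+f_1\log(y-\beta)$ with $f_0,f_1$ holomorphic and $f_1(\beta)\neq0$.}

\vskip0.2cm

{\bf Proof.} Suppose that no branch of $f$ has a logarithm. Then $f$ is entire, so $f=y^2+c_1y+c_0$. At $y=0$ the left side of (3) equals $-2$ and the right side vanishes, which is absurd. The coefficient $f_1$ of a logarithm is a nonzero holomorphic solution, so $f_1(\beta)\neq0$.

The Wronskian is single-valued, so the monodromy lies in $SL(2,\C)$. At each root the local monodromy is a nontrivial unipotent, whose only invariant line is spanned by the holomorphic solution. An invariant line for the whole group would therefore make $f$ entire. An irreducible subgroup of $SL(2,\C)$ containing a nontrivial unipotent is Zariski dense. $\Box$

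\vskip0.2cm

For $m=2$ the solution is $f=y^2-1/3$, and the lemma fails.

Fix $b\in{\cal W}$. From now on all limits are taken as $a\to b$ with $a\in\K$. Write $a=b'+\e e$, where $b'\in{\cal W}$ and $e$ is the negative multiple of $[E]$ that restricts on $E$ to the class of the Calabi metric. Then $b'\to b$ and $\e\to0^+$. Let $\xi$ be the coordinates normalized by $g_{b'}$, and put $\zeta=\xi/\sqrt\e$.

\vskip0.2cm

{\bf Lemma 4.} {\it In the coordinates $\zeta$ the metric $g_a/\e$ has a potential $\varphi_0+v$, where $v$ solves $(2)$ and $v/\e\to\psi$ smoothly on compact subsets of $X_0$.}

\vskip0.2cm

{\bf Proof.} In this proof $H$ and $\psi$ are those of $b'$. By Lemma 1 they converge to those of $b$, and all estimates are uniform. Put $\delta=\sqrt\e$ and $r=|\xi|$, and write $\varphi_{b'}=r^2+H+\phi$ with $\phi=O(r^6)$. Fix a small $r_0$ and a cut-off function $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The potential
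$$
\tilde\varphi=\varphi_{b'}-\chi(r/\delta)\phi+\chi(r/r_0)\left\{\e\left(\varphi_0(\zeta)-|\zeta|^2\right)+\left(\e^2\psi(\zeta)-H\right)\right\}
$$
equals $\e\varphi_0+\e^2\psi$ for $r\leq\delta$. It defines an ALE K\"ahler form $\tilde\omega$ on $X$ in the class $a$, equal to $\omega_{b'}$ outside $\{r\leq2r_0\}$.

We estimate the relative error ${\cal E}$ of its volume form. For $r\leq2\delta$ it is $O(\delta^4)$, because $L\psi=0$. For $r_0\leq r\leq2r_0$ it is $O(\delta^{2m})$. In between, let $M_2,M_4,N_0,N_2$ be the complex Hessians of $H$, of $\phi$ and of the two terms in braces. Their sizes are $r^2$, $r^4$, $(\delta/r)^{2m}$ and $(\delta/r)^{2m}r^2$. We have $\det(I+N_0)=1$, and the derivative of $\det$ at $I+N_0$ vanishes on $M_2+N_2$. We also have $\det(I+M_2+M_4)=1$ and $\mathrm{tr}\,M_2=0$. Subtracting the Taylor expansions at $I+N_0$ and at $I$ gives ${\cal E}=O((\delta/r)^{2m}r^4)$.

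Use a weight $\rho$ comparable to $\delta+r$ near $E$ and to $|z|$ at infinity. Since $m\geq3$, the estimates above and their differentiated versions give $\|{\cal E}\|_{C^{k,\alpha}_{-3}}\leq C\delta^6$.

The inverse of $\tilde\Delta:C^{k+2,\alpha}_{-1}\to C^{k,\alpha}_{-3}$ is bounded uniformly in $\delta$. Otherwise the Schauder estimates and rescaling would give a nonzero harmonic function bounded by $C\rho^{-1}$ on $X_0$, on $Y\setminus\{o\}$, or on a punctured flat cone. As $1<2m-2$, the puncture is removable, and such a function vanishes by the maximum principle.

On a ball of radius $R\leq\delta^4$ the nonlinear terms of the Monge--Amp\`ere equation have Lipschitz constant $O(\delta^{-3}R)$. So the contraction principle gives a Ricci-flat form $\tilde\omega+i\ddb\tilde v$ with $\|\tilde v\|_{C^{k+2,\alpha}_{-1}}\leq C\delta^6$. By uniqueness this form is $\omega_a$. On compact sets in the coordinates $\zeta$ we have $\tilde v/\e=O(\e^{3/2})$, and $\phi$ contributes $O(\e^2)$. Thus $v=\e\psi+O(\e^{3/2})$. $\Box$

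\section[]{Continuation of the metrics to the complex domain.}

Let ${\cal Y}$ be the universal cover of $\C\setminus(\{0\}\cup\{y^m=1\})$, with base point $y=2$. Fix a point $\theta^0$ of the open simplex $\{\theta_i>0,\ \sum\theta_i=1\}$. By the Bernstein--Walsh inequality, $\theta^0$ has a complex neighbourhood ${\cal U}$ on which every polynomial of degree $k$ is bounded by $e^{k/2}$ times its maximum on the simplex.

\vskip0.2cm

{\bf Lemma 5.} {\it Let ${\cal Y}'\subset{\cal Y}$ be a relatively compact domain containing the base point. For $a$ close to $b$ the function $v(y,\theta)$ continues holomorphically to ${\cal Y}'\times{\cal U}$, and $v/\e\to\psi$ uniformly there.}

\vskip0.2cm

{\bf Proof.} Decompose functions on $\C P^n$ by levels, $v=\sum v_k$. Let $|v_k|$ be the $L^2$-norm, and let $\Lambda$ act on level $k$ as multiplication by $1+k$. For functions depending on a parameter $t$, and for a bounded weight $\kappa(t)\geq0$, put
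$$
\|v\|_\kappa=\sum_k(1+k)^m\sup_t\,e^{(k+1)\kappa(t)}|v_k(t)| .
$$
For $k\leq l$ the product $v_k\hat v_l$ has only the levels $l-k,\dots,l+k$. Also $\sup_{\C P^n}|v_k(\cdot)|\leq C(1+k)^{n-1/2}|v_k|$. Hence $\|v\hat v\|_\kappa\leq C\|v\|_\kappa\|\hat v\|_\kappa$. A Killing field $Z$ of $\C P^n$ preserves levels, and $\|Zv\|_\kappa\leq C\|\Lambda v\|_\kappa$. The derivatives along $\C P^n$ in (2) can be written through Killing fields, with coefficients that are finite sums of eigenfunctions. So these norms control the nonlinear terms.

{\it Step 1: real $y$.} Fix $y_*>2$. On $[1,y_*]$ let $\kappa$ be either $0$ or $\frac12\log(y_*/y)$, and put
$$
[v]_\kappa=\|\Lambda^2v\|_\kappa+\|v_y\|_\kappa+\|\sqrt\Theta\,\Lambda v_y\|_\kappa+\|(\Theta v_y)_y\|_\kappa .
$$
Equation (2) reads $Lv={\cal Q}(v)$, and for small $v,\hat v$ we have
$$
\|{\cal Q}(v)-{\cal Q}(\hat v)\|_\kappa\leq C([v]_\kappa+[\hat v]_\kappa)[v-\hat v]_\kappa .
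$$
We claim that the solution of the Dirichlet problem for $L$, regular at $y=1$, satisfies
$$
[v]_\kappa\leq C\left(\|Lv\|_\kappa+\|\Lambda^2v(y_*)\|_0\right). \eqno{(4)}
$$
Here the constants depend on $y_*$.

It suffices to treat a scalar coefficient $h(y)$ of level $k$, on which $L$ acts as an ordinary differential operator $L_k$. The levels $0$ and $1$ are immediate, so let $k\geq2$. The function $\varrho=e^{-k\kappa}$ is nondecreasing, and direct calculation gives $L_k\varrho\leq-k^2\varrho/(2y)$. Suppose $|L_kh|\leq\varrho$ and $|h(y_*)|\leq k^{-2}$. The maximum principle gives $|h|\leq Ck^{-2}\varrho$, so $|((y^m-1)h')'|\leq C\varrho$. Integrating from $1$ we get $|h'|\leq C\varrho$, and then $(y-1)|h''|\leq C\varrho$. Finally $k\sqrt{y-1}\,|h'|\leq C\varrho$. For $y-1\leq4k^{-2}$ this follows from the bound on $h'$. For larger $y$ it follows by interpolating between $h$ and $h''$ on $[y-\sqrt{y-1}/k,\,y]$. This proves (4).

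By (4) and the contraction principle, (2) has a unique small solution with given small boundary values, for either weight. The function $v$ of Lemma 4 is smooth on $[1,y_*]\times\C P^n$ and has $[v]_0=O(\e)$. So it coincides with the solution obtained for $\kappa=\frac12\log(y_*/y)$. Its boundary values divided by $\e$ converge smoothly to those of $\psi$. Therefore $[v/\e-\psi]_\kappa\to0$. Near $y=2$ this weight is as large as we wish, if $y_*$ is large.

{\it Step 2: complex $y$.} Identify ${\cal Y}$ with the unit disc so that real $y$ near $2$ correspond to real $t$ near $0$. Work on a closed disc $|t|\leq t_1<1$ containing ${\cal Y}'$. Solving (2) for $v_{yy}$ gives an equation $v_{tt}={\cal N}(v)$ with coefficients holomorphic in $t$. For a large constant $M$ use the weight $\kappa=1+M(1-|t|)$ and the norm $\|\Lambda^2v\|_\kappa+\|\Lambda v_t\|_\kappa$.

The linear part of ${\cal N}$ is a combination of $v_t$ and $\Delta_{\C P^n}v$ with coefficients depending only on $t$. Its norm, as a map into the space with norm $\|\cdot\|_\kappa$, is bounded independently of $M$. The nonlinear part has Lipschitz constant at most $1$ on a sufficiently small ball. Radial integration satisfies
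$$
\left\|\Lambda\int_0^tg\,dt'\right\|_\kappa\leq M^{-1}\|g\|_\kappa .
$$
So for large $M$ and small Cauchy data, the map $v\mapsto v(0)+tv_t(0)+\iint{\cal N}(v)$ is a contraction of that ball.

Now choose $y_*$ with $\frac12\log(y_*/2)>1+M$. By Step 1 the Cauchy data of $v$ are $\e$ times those of $\psi$, up to $o(\e)$, in the required norm. The fixed point is thus $\e\psi+o(\e)$. It agrees with $v$ on a short real segment, by uniqueness for the same contraction on that segment. Since $\kappa\geq1$, its expansion in levels converges uniformly on ${\cal U}$. $\Box$

\vskip0.2cm

We now follow the logarithmic branch of Lemma 3 all the way to its singular point. For this we use the generalized Gibbons--Hawking form of the equation \cite{PP}. From here on $x_i=\log|\zeta_i|^2$, $\varphi=\varphi_0+v$ and $p_i=\partial\varphi/\partial x_i$. Put
$$
\tau=\sum_{i=1}^m x_i,\qquad w=e^\tau,\qquad \mu_j=p_j-p_m\ \ (j\leq n),\qquad \Phi(\mu,\tau)=\sum_{j\leq n}\mu_jx_j-\varphi .
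$$
Then (1) becomes
$$
\Phi_{\tau\tau}=-e^\tau\det V,\qquad V=D^2_\mu\Phi=(\partial x_j/\partial\mu_k). \eqno{(5)}
$$
We regard $V$ as a symmetric tensor on the $\mu$-space.

For the Calabi metric,
$$
\mu_j=y(\theta_j-\theta_m),\qquad w=(y^m-1)\prod\theta_i,\qquad x_j=\frac\tau m+\log\theta_j-\frac1m\sum\log\theta_i .
$$
Thus $(\mu,w)$ are holomorphic coordinates near $(y,\theta)=(\beta,\theta^0)$, and this point becomes $(\mu^0,0)$. The tensor $V_0$ of the Calabi metric is holomorphic in them. On $w=0$ the $\theta_i$ are affine functions of $\mu$, and $V_0$ equals
$$
A_0=\beta\sum_{i=1}^m\frac{d\theta_i^2}{\theta_i}.
$$

\vskip0.2cm

{\bf Lemma 6.} {\it There are $\tau_0\in\C$ and a polydisc centred at $\mu^0$ with the following property. For all $a$ close to $b$, a branch of $V$ is holomorphic for $\mu$ in the polydisc and $\tau$ near the ray $\tau_0-\R_+$, and along the ray
$$
V=A(\mu)+\tau B(\mu)+O(|w|^{1/2}). \eqno{(6)}
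$$
Moreover $A\to A_0$ and $B/\e\to B_0$, where $B_0$ is a nonzero constant tensor.}

\vskip0.2cm

{\bf Proof.} On the branch given by Lemma 3 we have $\psi=\psi_0+\tau\psi_1$, where $\psi_0,\psi_1$ are holomorphic in $(\mu,w)$ and $\psi_1(\mu,0)=f_1(\beta)H(\theta)$. Let $P_r$ be the polydisc of radius $r$ about $\mu^0$. Fix $r$ and $w_0$ so that $V_0,\psi_0,\psi_1$ are holomorphic near $P_{4r}\times\{|w|\leq w_0\}$ and $\theta\in{\cal U}$ there.

Take $\tau_0$ with $\mathrm{Re}\,\tau_0$ very negative. The set $P_{4r}\times\{|\tau-\tau_0|\leq1\}$ lifts to a compact subset of ${\cal Y}\times{\cal U}$. By Lemma 5 and the inverse function theorem, the partial Legendre transform is defined near $P_{3r}\times\{\tau_0\}$ on this branch. There $U=V-V_0$ equals $-\e D^2_\mu\psi+o(\e)$. Putting $\tau=\tau_0-t$, we obtain from (5)
$$
U(t)=U(0)+tU_t(0)-e^{\tau_0}\int_0^t(t-t')e^{-t'}D^2_\mu\left[\det(V_0+U)-\det V_0\right]dt'. \eqno{(7)}
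$$

We solve (7) in the sector $|\arg t|\leq\pi/4$. Put $\sigma=1-e^{-|t|/4}$ and $r_\sigma=r(2-\sigma)$. For $U=\sum U_\alpha(t)(\mu-\mu^0)^\alpha$ use the norm
$$
\|U\|=\sum_\alpha\sup_t\frac{|U_\alpha(t)|\,r_\sigma^{|\alpha|}}{1+|t|}.
$$
Without the denominator this is a Banach algebra norm. So on the unit ball the bracket in (7), divided by $(1+|t'|)^n$, is a Lipschitz function of $U$ with values in that algebra. Along a ray of the sector,
$$
\frac{|t-t'|\,|e^{-t'}|\,(1+|t'|)^n}{1+|t|}\,|dt'|\leq C(\sigma-\sigma')\,d\sigma' .
$$
For $k\geq2$ we also have
$$
\int_0^\sigma(\sigma-\sigma')\,k(k-1)\,r_{\sigma'}^{-k}\,d\sigma'\leq Cr_\sigma^{2-k},
$$
with $C$ independent of $k$. Hence the integral term in (7) has Lipschitz constant at most $C|e^{\tau_0}|$, with $C$ independent of $\tau_0$. Fix $\tau_0$ so that this is less than $1/2$.

For $a$ close to $b$, equation (7) then has a unique solution in the unit ball. By uniqueness near $t=0$, it continues $V-V_0$. Also $U/\e$ converges to the solution of the linearized equation, which is $-D^2_\mu\psi$.

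For real $t$ and $\mu\in P_{r/2}$, extending the integral in (7) to infinity changes it by $O(e^{-t/2})$. This gives (6), with $A=A_0+O(\e)$ and $B_0=-f_1(\beta)D^2_\mu H(\theta)$. By Lemma 2, $H(\theta)$ is a nonzero eigenfunction of level $2$, so it is quadratic and not affine. Hence $B_0$ is constant and nonzero. $\Box$

\section[]{Proof of transcendence.}

We first remove the dependence on coordinates. For $S\in GL(n,\R)$ and a point $(\mu,\tau)$ put
$$
w^S=w/(\det S)^2,\qquad V^S(\lambda)=S^{T}\,V(\mu+S\lambda,\tau)\,S .
$$
The variables $(\mu,\tau,S)$ number $N=m+n^2$.

\vskip0.2cm

{\bf Lemma 7.} {\it If $g_a$ is algebraic, then $w^S$ and any $N$ Taylor coefficients of $V^S$ at $\lambda=0$ are algebraically dependent functions of $(\mu,\tau,S)$.}

\vskip0.2cm

{\bf Proof.} Let $\Omega$ be the parallel holomorphic volume form. Call commuting Killing fields $K_1,\dots,K_m$ {\it adapted} if $K_1,\dots,K_n$ preserve $\Omega$ and the Lie derivative of $\Omega$ along $K_m$ is $i\Omega$. For the standard adapted basis of the Lie algebra of $T^m$, the following hold up to fixed constants. The function $w$ is the Gram determinant of $K_1,\dots,K_m$, the matrix $V^{-1}$ is the Gram matrix of $K_1,\dots,K_n$, and $d\mu_j=\iota_{K_j}\omega$. The other adapted bases of this Lie algebra give $w^S$ and $V^S$. So the $N+1$ functions in the lemma are the values of a rational map $\Psi$ of finite jets of $g_a$, of the complex structure $J$ and of the $K_i$.

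Take a chart in which $g_a$ is algebraic, and shrink it as needed. The curvature and its covariant derivatives are algebraic there. They span the holonomy algebra $\mathfrak{su}(m)$, and $\pm J$ are the only complex structures commuting with it. So $J$ is algebraic.

By Nomizu's theorem \cite{Nomizu}, on a simply connected analytic manifold the $1$-jets of Killing fields at a point are exactly the $1$-jets that annihilate the curvature and all its covariant derivatives. On a smaller chart finitely many of these linear conditions suffice. Brackets and higher jets of Killing fields are algebraic in the point and the $1$-jets. The conditions on $\Omega$ prescribe the numbers $\mathrm{tr}(J\nabla K_i)$. Consider, therefore, a point of the chart together with the $1$-jets of adapted Killing fields that are independent at that point. These data form a semialgebraic set ${\cal S}$, on which $\Psi$ is semialgebraic.

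The isometry group of $X$ is compact, since it preserves the compact set where the norm of the curvature is maximal. Its identity component preserves $J$. A torus in it acts in a Hamiltonian way, so has dimension at most $m$, and $T^m$ is a maximal torus. Hence every tuple in ${\cal S}$ is conjugate to an adapted basis of the Lie algebra of $T^m$. It follows that $\Psi({\cal S})\subset\R^{N+1}$ lies in a smooth image of the $N$-dimensional space of $(\mu,\tau,S)$. Being semialgebraic and of measure zero, it lies in an algebraic hypersurface. This gives the relation on an open set, and by analyticity everywhere. $\Box$

\vskip0.2cm

{\bf Proof of Theorem 1.} {\it Algebraicity.} We claim that $B_0$ and the Lie derivatives of $A_0$ along a basis of affine vector fields are linearly independent. If $\eta$ is an affine field and $\eta_i=\eta(\theta_i)$, the Lie derivative is
$$
\beta\sum_i\left(\frac{2\,d\theta_i\,d\eta_i}{\theta_i}-\frac{\eta_i\,d\theta_i^2}{\theta_i^2}\right).
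$$
If this is a constant tensor, the absence of double poles forces $\eta_i=c_i\theta_i$. The $\theta_i$ are linearly independent affine functions and $\sum\eta_i=0$, so $\eta=0$. Since $B_0\neq0$, the claim follows.

These $n+n^2+1=N$ analytic tensors are thus separated by some $N$ of their Taylor coefficients at $\mu^0$. Let $\Psi_1,\dots,\Psi_N$ be the corresponding coefficients of $V^S$, and $\Xi_1,\dots,\Xi_N$ those of $(A+\tau B)^S$. At $(\mu,\tau,S)=(\mu^0,0,I)$ the derivatives of $\Xi$ in $\mu$ and $S$ are jets of the Lie derivatives of $A$, and its derivative in $\tau$ is the jet of $B$. By Lemma 6, the Jacobian of $\Xi$ is nonzero there for all $a$ close to $b$. So the $\Xi_i$ are algebraically independent.

Suppose such a metric $g_a$ is algebraic. Lemma 7 gives a relation
$$
\sum_{j\geq0}(w^S)^jR_j(\Psi_1,\dots,\Psi_N)=0,
$$
in which we may assume $R_0\neq0$. It is rational in the derivatives of $\varphi$, so it persists under analytic continuation to the branch of Lemma 6. Let $\tau=\tau_0-t$ with $t\to+\infty$. By (6), $R_0(\Xi)=O(t^Ce^{-t/2})$ for each $\mu$ near $\mu^0$ and each $S$. But $R_0(\Xi)$ is a polynomial in $\tau$, so it vanishes identically. This is a contradiction. As $b\in{\cal W}$ was arbitrary, part 1) is proved.

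Let $\K_d\subset\K$ be the set of classes for which $w^S,\Psi_1,\dots,\Psi_N$ satisfy a relation of degree at most $d$. Rescaling the metric and the coordinates only multiplies these functions by constants. So we may compute them in toric coordinates independent of $a$. The set $\K_d$ is defined by the vanishing of the determinants formed from values of monomials at finite sets of points. By Lemma 1 it is an analytic subset of the connected cone $\K$. It is proper, because it misses the classes close to $b$. Every algebraic $g_a$ has $a\in\bigcup_d\K_d$, which proves the first assertion of 2).

{\it Quadratures in action-angle coordinates.} Keep $b$ fixed. For every $a\in\K$ normalize the action coordinates of $g_a/\e$ as above, so that $p_i=0$ on the facet of $\nu_i$ and $\sum p_i=1$ on the facet of $E$. Here $\e$ is a linear function of $a$. For $\theta$ in the open simplex put
$$
q_a(y)=\frac{d^2}{dy^2}\,u(y\theta).
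$$
Suppose the coefficients of $g_a$ are expressible by quadratures. The tower $(*)$ can be restricted to the ray through any point of some open set. So we can find rational $\theta$ and $y_1>1$, with $H(\theta)\neq0$, for which the germ of $q_a$ at $y_1$ lies in a tower $(*)$ in one variable with holomorphic generators. Let $l$ bound its length and the degrees of its algebraic steps.

The classes whose polyhedron has $y_1\theta$ in its interior form a convex open set $\K'$, which contains all classes close to $b$. By Lemma 1, the Taylor coefficients of $q$ at $y_1$ are analytic functions on $\K'$. Call a class {\it generic} if every polynomial relation over ${\mathbb Q}$ among these coefficients that holds at this class holds on all of $\K'$. There are countably many relations and countably many pairs $(\theta,y_1)$. So a very general class is generic for all the pairs that apply to it, and we assume this of $a$.

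If $a'$ is another generic class, some field automorphism of $\C$ carries the Taylor coefficients of $q_a$ to those of $q_{a'}$. Apply it to the Taylor series of all generators of the tower. The new series converge, because algebraic extensions, integrals and exponentials preserve convergence. Hence $q_{a'}$ lies in a tower with the same bound $l$. We may take such classes $a'\to b$.

For a group $\Gamma$ put $\Gamma^{(0)}=\Gamma$, and let $\Gamma^{(i+1)}$ be generated by the commutators $[\gamma_1^{l!},\gamma_2^{l!}]$ with $\gamma_1,\gamma_2\in\Gamma^{(i)}$. The generators of a tower $(*)$ in one variable continue along all paths avoiding some countable set $\Sigma$ \cite{Khov}. Let $\Gamma=\pi_1(\C\setminus\Sigma)$. If $\Gamma^{(i)}$ fixes $F_i$, it acts on $h_i$ by adding constants, by multiplying by constants, or by permuting at most $l$ roots. So $\Gamma^{(i+1)}$ fixes $F_{i+1}$. Thus $\Gamma^{(l)}$ fixes $q_{a'}$.

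On the other hand, if a group is Zariski dense in $SL(2,\C)$, then so is each of these subgroups. By Lemma 3 there is therefore a word $W$, lying in the $l$-th subgroup of the free group on finitely many loops in $\C\setminus(\{0\}\cup\{y^m=1\})$, with $Wf\neq f$. Lemma 5 with $\theta^0=\theta$ and the inverse function theorem give
$$
q_{a'}=\frac1\Theta-\e f''(y)H(\theta)+o(\e)
$$
in a neighbourhood of the lift of $W$ to ${\cal Y}$. Join $y_1$ to the base point $2$ along the real axis, and move the paths slightly off $\Sigma$. We conclude that $W$ fixes $q_{a'}$, and in the limit that $W$ fixes $f''$. Then $Wf-f$ is an affine solution of (3), hence zero. This is a contradiction.

{\it Quadratures in complex coordinates.} Replace the rays by the curves $z_i=z_i^1\eta^{c_i/2}$, where $\nu_E=(c_1,\dots,c_m)$ and $z^1$ has rational real and imaginary parts. These curves are algebraic in $\eta$. Along them $\theta$ is constant and $y^m-1$ is a constant multiple of $\eta$. As $a\to b$ the value of $\theta$ converges, and we choose $z^1$ so that $H$ does not vanish at the limit.

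Take for $q_a(\eta)$ the squared length of the Killing field that generates the circle fixing $E$, and take $\eta=1$ as the base point. Up to a constant factor,
$$
q_a=\Theta+\e\,\Theta(\Theta f')'H(\theta)+o(\e).
$$
Loops in the $y$-plane project to loops in the $\eta$-plane. So the same argument shows that $Wf-f$ is annihilated by $h\mapsto(\Theta h')'$. The kernel of this operator is spanned by $1$ and $\log(y^m-1)$, and contains no nonzero solution of (3). This contradiction completes the proof. $\Box$

\section[]{Some examples.}

{\bf Proof of Theorem 2.} 1) Let $e_1,\dots,e_m$ be the coordinate rays, and put
$$
\nu^j=\frac1r\,(j,\dots,j,\,r-j(m-1)),\qquad 0\leq j\leq k,
$$
so that $\nu^0=e_m$. Make star subdivisions at $\nu^1,\dots,\nu^k$ in turn. Each maximal cone is spanned either by $\nu^j,\nu^{j+1}$ and all but one of $e_1,\dots,e_{m-1}$, or by $\nu^k,e_1,\dots,e_{m-1}$. All of them have determinant $\pm1/r$, so we obtain a projective crepant resolution with $b_2=k\geq2$. Since $e_1+\dots+e_{m-1}+\nu^{k-1}=m\nu^k$, the divisor of $\nu^k$ is $\C P^{m-1}$.

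2) The group $G$ is cyclic \cite{KN}; let $r$ be its order. The section of the orthant by the plane of coordinate sum $1$ is a lattice triangle with primitive edges. Place its vertices at $(0,0)$, $(1,0)$, $(k,r)$, where $2\leq k\leq(r+1)/2$ and both $k$ and $k-1$ are prime to $r$. In particular $r$ is odd, and by hypothesis $r\geq5$.

Suppose the interval $I=[\frac r{k-1},\frac{2r}k]$ contains an odd integer $2j+1$; necessarily $j\geq1$. Then the triangle contains the points $(0,0)$, $(1,j-1)$, $(2,2j+1)$. The vectors to them from their centroid $(1,j)$ form the fan of $\C P^2$. Assign height $0$ to these three points and height $1$ to the remaining vertices of the triangle. This gives a regular subdivision with the small triangle as a cell. Star subdivisions at all lattice points refine it to a regular unimodular triangulation. The resulting resolution contains $\C P^2$ and has $b_2=(r-1)/2\geq2$.

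It remains to find the odd integer. For $k=2$ take $r$. For $k=3$ take $3$ if $r=5$ and $7$ if $r=11$; if $r\geq13$, then $I$ has length greater than $2$. For $k\geq4$ take $3$ if $r\leq3(k-1)$, and $5$ if $3(k-1)<r\leq5(k-1)$; for larger $r$ the length of $I$ exceeds $5(k-2)/k>2$. The only case left is $(r,k)=(7,3)$, which is the group $\frac17(1,2,4)$. $\Box$

\vskip0.2cm

The simplest example is the resolution of $\frac15(1,1,3)$, whose exceptional divisors are $\C P^2$ and the Hirzebruch surface ${\mathbb F}_3$. Its K\"ahler classes depend on one parameter up to scale. By Theorem 1 its ALE metric is algebraic for at most countably many values of this parameter, and for none at which $\C P^2$ is sufficiently small.

\begin{thebibliography}{99}

\bibitem{AR} V.~Apostolov, Y.~Rollin, ALE scalar-flat K\"ahler metrics on non-compact weighted projective spaces, arXiv:1510.02226.

\bibitem{AP} C.~Arezzo, F.~Pacard, Blowing up and desingularizing constant scalar curvature K\"ahler manifolds, Acta Math. 196 (2006).

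\bibitem{BM} Ya.~V.~Bazaikin, E.~G.~Malkovich, The $Spin(7)$-structures on complex line bundles and explicit Riemannian metrics with $SU(4)$-holonomy, arXiv preprint, January 2010.

\bibitem{BiqM} O.~Biquard, V.~Minerbe, A Kummer construction for gravitational instantons, Comm. Math. Phys. 308 (2011).

\bibitem{Calabi} E.~Calabi, M\'etriques k\"ahl\'eriennes et fibr\'es holomorphes, Ann. Sci. \'Ecole Norm. Sup. 12 (1979).

\bibitem{Faulk} M.~Faulk, On Yau's theorem for asymptotically conical orbifolds, arXiv:1809.01556.

\bibitem{GH} G.~W.~Gibbons, S.~W.~Hawking, Gravitational multi-instantons, Phys. Lett. B 78 (1978).

\bibitem{Guill} V.~Guillemin, Kaehler structures on toric varieties, J. Differential Geom. 40 (1994).

\bibitem{Joyce} D.~Joyce, Asymptotically Locally Euclidean metrics with holonomy $SU(m)$, Ann. Global Anal. Geom. 19 (2001); arXiv:math/9905041.

\bibitem{Khov} A.~Khovanskii, Topological Galois Theory, Springer, 2014.

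\bibitem{Kron} P.~B.~Kronheimer, The construction of ALE spaces as hyper-K\"ahler quotients, J. Differential Geom. 29 (1989).

\bibitem{KN} K.~Kurano, S.~Nishi, Gorenstein isolated quotient singularities of odd prime dimension are cyclic, Comm. Algebra 40 (2012).

\bibitem{Malk} E.~G.~Malkovich, On new explicit Riemannian $SU(2(n+1))$-holonomy metrics, arXiv:1010.2590.

\bibitem{MR} J.~J.~Morales-Ruiz, J.-P.~Ramis, Galoisian obstructions to integrability of Hamiltonian systems, Methods Appl. Anal. 8 (2001).

\bibitem{Morrey} C.~B.~Morrey, On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations I, Amer. J. Math. 80 (1958).

\bibitem{Nishida} T.~Nishida, A note on a theorem of Nirenberg, J. Differential Geom. 12 (1977).

\bibitem{Nomizu} K.~Nomizu, On local and global existence of Killing vector fields, Ann. of Math. 72 (1960).

\bibitem{PP} H.~Pedersen, Y.~S.~Poon, Hamiltonian constructions of K\"ahler--Einstein metrics and K\"ahler metrics of constant scalar curvature, Comm. Math. Phys. 136 (1991).

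\bibitem{Ziglin} S.~L.~Ziglin, Branching of solutions and nonexistence of first integrals in Hamiltonian mechanics I, Funct. Anal. Appl. 16 (1982).

\end{thebibliography}

\end{document}
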